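\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{amsrefs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cala}{\mathcal A}
\newcommand{\calm}{\mathcal M}
\newcommand{\caln}{\mathcal N}
\newcommand{\torsion}{\rho^{(2)}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\BS}{BS}

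\title[Volumes of two-dimensional groups]{$L^2$-Torsion, tree entropy,
  and the volumes of two-dimensional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that the J{\o}rgensen--Thurston theorem does not extend from
  hyperbolic $3$-manifolds to two-dimensional groups when volume is
  measured by $L^2$-torsion. For an explicit family of groups with
  three generators and two relators, the set of $L^2$-torsions has
  uncountable closure and contains a subset ordered like the
  rationals. The proof rests on an exact formula for the $L^2$-torsion
  of certain one-relator products in terms of tree entropy.
\end{abstract}

\maketitle

\section{Introduction}

J{\o}rgensen and Thurston~\cite{thurston}*{Chapters~5 and~6} proved
that the volumes of complete hyperbolic $3$-manifolds of finite volume
form a closed, well-ordered subset of the real line. By a theorem of
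L\"uck and Schick~\cite{lueck-schick}, the volume of such a manifold
is $-6\pi$ times the \emph{$L^2$-torsion} $\torsion$ of its
fundamental group. This invariant is defined for many other groups and
is regarded as their volume; see~\cite{clay} for the case of
free-by-cyclic groups. Hughes and L\"uck~\cite{hughes-lueck}*{Section~1}
suggest that it should behave like hyperbolic volume, and they point
out that very few values are known beyond $3$-manifolds and locally
symmetric spaces.

In this paper we test the analogy on the J{\o}rgensen--Thurston
theorem. We work with the following class of groups, which contains
the fundamental groups of orientable cusped hyperbolic $3$-manifolds
and all free-by-cyclic groups $F_r\rtimes\Z$.

\begin{definition}\label{def:admissible}
  A group $G$ is \emph{admissible} if its Whitehead group $\Wh(G)$ is
  trivial and it has a finite classifying space of dimension at most
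  two whose universal covering is $L^2$-acyclic and of determinant
  class. Its \emph{volume} is $\vol(G)=-\torsion(G)$.
\end{definition}

\begin{question}\label{que:main}
  Is the set of volumes of admissible groups well-ordered? Is its
  closure at least countable?
\end{question}

The bound on the dimension excludes counterexamples that come from
signs. If $K_n$ are knot groups with increasing, bounded volumes and
$L$ is a knot group of larger volume, then the three-dimensional
groups $L\ast_\Z(K_n\times F_2)$ have
$-\torsion=\vol(L)-\vol(K_n)$, which decreases. In dimension two the
volume is the logarithm of a single Fuglede--Kadison determinant, and
no such subtraction is available. For other notions of volume both
behaviors occur. Fujiwara and Sela~\cite{fujiwara-sela} proved that
the growth rates of a hyperbolic group are well-ordered, whereas Heuer
and L\"oh~\cite{heuer-loeh} proved that simplicial volumes of closed
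manifolds are dense in $[0,\infty)$ in each dimension greater than
three.

Our main result, proved in Section~\ref{sec:proofs}, answers both
parts of Question~\ref{que:main} in the negative.

\begin{theorem}\label{thm:main}
  For integers $m\ge 2$ and $N\ge 1$ let
  \[
  G(m,N)=\bigl\langle a,x,y\bigm|xyx=yxy,\ wa^mw^{-1}=a^{m+1}\bigr\rangle,
  \quad\text{where } w=xy^{-1}a^Nx^{-1}y.
  \]
  \begin{enumerate}
  \item Each $G(m,N)$ is admissible, and
    $0<\vol(G(m,N))<\frac12\ln\frac{27}{16}$.
  \item The sequence $\vol(G(2,2^n))$, $n\ge 0$, is strictly
    decreasing.
  \item The set $V$ of all the numbers $\vol(G(m,N))$ has uncountable
    closure.
  \item The set $V$ has a subset that is order-isomorphic to $\Q$. In
    particular, every countable linear order embeds into $V$.
  \end{enumerate}
\end{theorem}

The group $G(m,N)$ has deficiency one and abelianization $\Z$, and it
is normally generated by $x$. By Kervaire's theorem~\cite{kervaire} it
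is the group of an $n$-knot for every $n\ge 3$. In contrast, the
volumes of classical knot groups are finite sums of hyperbolic volumes
divided by $6\pi$, and hence are well-ordered.

To prove Theorem~\ref{thm:main} one has to detect arbitrarily small
differences between volumes. The Fuglede--Kadison determinant is in
general only semicontinuous, and it is not monotone under passage to
quotient groups. We get around this by an exact formula, which
replaces the determinant in question by that of a graph Laplacian.

\begin{definition}\label{def:entropy}
  Let $s_1,s_2$ be elements of infinite order in a group $H$. For
  $\lambda\in[0,1]$ put
  \[
  L_\lambda=\lambda\,(2-s_1-s_1^{-1})+(1-\lambda)\,(2-s_2-s_2^{-1})\in\R H.
  \]
  The \emph{maximal tree entropy} of the pair is
  \[
  h(s_1,s_2)=\max_{0\le\lambda\le 1}\ \ln{\det}_{\caln(H)}(L_\lambda).
  \]
\end{definition}

The number $\ln\det_{\caln(H)}(L_\lambda)$ is the tree entropy, in the
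sense of Lyons~\cite{lyons}, of the Cayley graph of
$\langle s_1,s_2\rangle$ with edge weights $\lambda$ and $1-\lambda$.
The next theorem is the subject of Section~\ref{sec:formula}. Its
analytic input is the computation of determinants of $R$-diagonal
operators by Haagerup and Schultz~\cite{haagerup-schultz}, which
extends work of Haagerup and Larsen~\cite{haagerup-larsen}.

\begin{theorem}\label{thm:formula}
  Let $H$ and $K$ be admissible groups. Let $s_1,s_2\in H$ be
  non-trivial, and let $c_1,c_2\in K$ be a basis of a free subgroup of
  rank two. Then
  \[
  G=(H\ast K)\big/\langle\!\langle c_1s_1c_2s_2\rangle\!\rangle
  \]
  is admissible, and
  \[
  \vol(G)=\vol(H)+\vol(K)+\tfrac12\,h(s_1,s_2).
  \]
\end{theorem}

The function $h$ is continuous on the space of marked groups and
decreases strictly under proper quotients, as hyperbolic volume does
under Dehn filling. Theorem~\ref{thm:main} follows from this and from
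the construction of long chains of quotients among limits of
Baumslag--Solitar groups. Limits of these groups with their standard
generators were studied by Guyot and Stalder~\cite{guyot-stalder}.
Monotone families of marked groups were used to produce uncountably
many values of an invariant by Erschler~\cite{erschler} for growth
rates and by Kassabov and Pak~\cite{kassabov-pak} for spectral radii.

Some such pathology of $H$ is needed. Recall that $H$ is
\emph{equationally noetherian} if every system of equations in
finitely many variables has the same solutions in $H$ as a finite
subsystem. Linear groups have this property. In
Section~\ref{sec:proofs} we also prove:

\begin{theorem}\label{thm:noetherian}
  Fix $H$ and $K$ in Theorem~\ref{thm:formula}, and assume that $H$ is
  equationally noetherian. Then the volumes of the resulting groups
  $G$ form a well-ordered set.
\end{theorem}

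Theorem~\ref{thm:formula} gives exact values for some free-by-cyclic
groups as well; see Section~\ref{sec:examples}. Below, $C$ denotes
Catalan's constant.

\begin{corollary}\label{cor:values}
  Each of the numbers
  \[
  \tfrac12\ln\tfrac43,\qquad \tfrac{2C}{\pi}-\tfrac12\ln 2,\qquad
  \tfrac12\ln\tfrac{27}{16}
  \]
  is the volume of a group $F_r\rtimes\Z$. In particular, the volumes
  of free-by-cyclic groups are not all rationally related.
\end{corollary}

We stress that the groups $G(m,N)$ contain Baumslag--Solitar groups
that are not residually finite. Our results do not decide
Question~\ref{que:main} within the smaller classes of free-by-cyclic,
hyperbolic or one-relator groups.

\section{Background on determinants and $L^2$-torsion}\label{sec:background}

\subsection{The Fuglede--Kadison determinant}\label{sub:det}

Let $\cala$ be a von Neumann algebra with a faithful normal tracial
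state $\tr$. The operators $T$ affiliated with $\cala$ that satisfy
$\tr(\ln^+|T|)<\infty$ form a $\ast$-algebra $\cala^\Delta$. On it the
\emph{Fuglede--Kadison determinant}
\[
\det(T)=\exp\tr(\ln|T|)\in[0,\infty)
\]
is multiplicative and invariant under taking adjoints. If $\det(T)>0$,
then $T$ is injective and
$T^{-1}\in\cala^\Delta$~\cite{haagerup-schultz}*{Section~2}. For
bounded injective operators this is the determinant used
in~\cite{lueck}*{Section~3.2}. It is unchanged by trace-preserving
inclusions, such as the inclusion $\caln(H)\subset\caln(G)$ of group
von Neumann algebras for $H\subset G$, so we omit the algebra from the
notation. A group element $s$ of infinite order satisfies
\begin{equation}\label{eq:circle}
  \det(1-s)=\exp\int_0^1\ln|1-e^{2\pi i\theta}|\,d\theta=1.
\end{equation}

A unitary $u$ is a \emph{Haar unitary} if $\tr(u^n)=0$ for all
$n\ne 0$. The product $uP$ of a Haar unitary $u$ and a positive
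operator $P$ that is $\ast$-free from $u$ is called
\emph{$R$-diagonal}. We need the following special case
of~\cite{haagerup-schultz}*{Theorem~4.15}.

\begin{theorem}[Haagerup--Schultz]\label{thm:HS}
  Let $T\in\cala^\Delta$ be $R$-diagonal and injective. Suppose that
  $\tr(T^\ast T)$ and $\tr((T^\ast T)^{-1})$ both lie in $(1,\infty]$.
  Then there is a unique $r>0$ with
  \[
  \tr\bigl((T^\ast T+r)^{-1}\bigr)=\frac1{1+r},
  \]
  and for this $r$ we have
  \[
  \det(T+1)^2=\frac{\det(T^\ast T+r)}{1+r}.
  \]
\end{theorem}

\subsection{$L^2$-Torsion and admissible groups}\label{sub:torsion}

Let $D_\ast$ be a finite chain complex of finitely generated Hilbert
$\caln(G)$-modules with differentials $d_n$. It is
\emph{$\det$-$L^2$-acyclic} if its reduced homology vanishes and every
$d_n$ has positive determinant on the orthogonal complement of its
kernel. Writing $\det'$ for the latter determinant, one sets
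\[
\torsion(D_\ast)=-\sum_n(-1)^n\ln{\det}'(d_n).
\]
For a finite CW-complex this is applied to the cellular $L^2$-chain
complex of the universal covering. If $G$ is admissible, the result is
the same for all finite classifying spaces of $G$, since
$\Wh(G)=0$~\cite{lueck}*{Theorem~3.96~(1)}. This defines
$\torsion(G)$. Note that admissible groups are torsionfree.

We will use two standard facts.

\begin{enumerate}
\item[(A)] Let $Y$ be a $G$-subcomplex of a finite free $G$-CW-complex
  $X$. If the $L^2$-chain complexes of $Y$ and $(X,Y)$ are
  $\det$-$L^2$-acyclic, then so is that of $X$, and its $L^2$-torsion
  is the sum of the other two. Induction from a subgroup preserves
  $\det$-$L^2$-acyclicity and
  $L^2$-torsion~\cite{lueck}*{Theorems~3.35 and~3.93}.
\item[(B)] Let $G$ be an amalgamated product or an HNN-extension along
  a finitely generated free group, possibly trivial. If the vertex
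  groups have trivial Whitehead groups, then $\Wh(G)=0$. This follows
  from Waldhausen's Mayer--Vietoris
  sequence~\cite{waldhausen}*{Section~17}, because the integral group
  ring of a free group is regular coherent and has trivial reduced
  $K_0$.
\end{enumerate}

\begin{lemma}\label{lem:cyclic}
  The class of admissible groups of volume zero contains $\Z$ and is
  closed under amalgamated products and HNN-extensions along infinite
  cyclic subgroups.
\end{lemma}

\begin{proof}
  The statement about $\Z$ is~\eqref{eq:circle}. A classifying space
  of the amalgamated product or HNN-extension is obtained from those
  of the vertex groups by attaching a cylinder, that is, one edge and
  one $2$-cell. Up to a trivial unit, the relative differential is
  $1-s$, where $s$ generates the edge group. Now
  apply~\eqref{eq:circle}, (A) and~(B).
\end{proof}

\begin{example}\label{exa:zero}
  The following groups are admissible of volume zero: $\Z^2$,
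  $F_2\times\Z$, the trefoil group
  $\langle x,y\mid xyx=yxy\rangle\cong\langle p,q\mid p^2=q^3\rangle$,
  and the Baumslag--Solitar groups
  \[
  \BS(m,m+1)=\langle a,t\mid t^{-1}a^mt=a^{m+1}\rangle.
  \]
\end{example}

\section{The volume formula}\label{sec:formula}

This section contains the proof of Theorem~\ref{thm:formula}. In its
first two subsections $H$ is any countable group and $s_1,s_2\in H$
have infinite order. We put
\[
\alpha=1-s_1,\qquad \beta=1-s_2,\qquad
\phi(\lambda)=\ln\det(L_\lambda),
\]
so that $L_\lambda=\lambda\alpha^\ast\alpha+(1-\lambda)\beta^\ast\beta$.

\subsection{Concavity of the tree entropy}

By~\eqref{eq:circle}, the operator $\gamma=\alpha\beta^{-1}$ lies in
$\caln(H)^\Delta$ and has determinant one. Let $\mu$ be the spectral
measure of $\gamma^\ast\gamma$ with respect to the trace. It is a
probability measure on $(0,\infty)$ for which the logarithm is
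integrable, and
\begin{equation}\label{eq:log mean}
  \int\ln\xi\,d\mu(\xi)=0.
\end{equation}
Since $L_\lambda=\beta^\ast(\lambda\gamma^\ast\gamma+1-\lambda)\beta$,
we have
\begin{equation}\label{eq:phi}
  \phi(\lambda)=\int\ln(\lambda\xi+1-\lambda)\,d\mu(\xi).
\end{equation}

\begin{lemma}\label{lem:concave}
  The function $\phi$ is continuous and concave on $[0,1]$, and
  $\phi(0)=\phi(1)=0$. It vanishes identically if $s_1=s_2^{\pm1}$,
  and it is positive on $(0,1)$ otherwise. In either case its maximum
  is attained at a point of $(0,1)$.
\end{lemma}

\begin{proof}
  The integrand in~\eqref{eq:phi} is bounded in absolute value by
  $|\ln\xi|$, which gives continuity. It is concave in $\lambda$, and
  strictly so for $\xi\ne1$. The values at the endpoints are zero
  by~\eqref{eq:log mean}. Finally, $\mu$ is the point mass at $1$ if
  and only if $\alpha^\ast\alpha=\beta^\ast\beta$, that is, if and
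  only if $s_1=s_2^{\pm1}$.
\end{proof}

\begin{example}\label{exa:values}\hfill
  \begin{enumerate}
  \item Let $s_1=s$ and $s_2=s^2$. For each $\lambda$ there are unique
    real numbers $p\ge q\ge0$ with $(p-q)^2=\lambda$ and
    $pq=1-\lambda$, and then $L_\lambda=|1-s|^2\,|p+qs|^2$. Hence
    $\det(L_\lambda)=p^2$. The pairs $(p,q)$ that occur are those
    with $p\ge q\ge 0$ and $p^2-pq+q^2=1$, and $p^2$ is maximal for
    $q=p/2$. Thus $h(s,s^2)=\ln\frac43$.
  \item Let $s_1,s_2$ be a basis of $\Z^2$ or of $F_2$. By symmetry
    and concavity the maximum is attained at $\lambda=\frac12$. The
    operator $2L_{1/2}$ is the Laplacian of the square lattice or of
    the $4$-regular tree, whose tree entropies are $4C/\pi$ and
    $\ln\frac{27}8$; see~\cite{lyons}. So $h(s_1,s_2)$ equals
    $4C/\pi-\ln2$ and $\ln\frac{27}{16}$, respectively.
  \end{enumerate}
\end{example}

\subsection{A determinant over a free product}

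\begin{proposition}\label{prop:det}
  Let $u$ generate an infinite cyclic group. The element
  \[
  J=(1-s_1)+u\,(1-s_2)\in\Z[H\ast\langle u\rangle]
  \]
  satisfies $\ln\det(J)=\frac12h(s_1,s_2)$. In particular, $J$ is
  injective on $l^2(H\ast\langle u\rangle)$.
\end{proposition}

\begin{proof}
  Put $T=u^{-1}\gamma$. Then $J=u(T+1)\beta$, so $\det(J)=\det(T+1)$.
  Write $\gamma=v|\gamma|$ with a unitary $v\in\caln(H)$. The Haar
  unitary $u$ is $\ast$-free from $\caln(H)$. Therefore $u^{-1}v$ is
  again a Haar unitary that is $\ast$-free from $\caln(H)$, and
  $T=(u^{-1}v)|\gamma|$ is $R$-diagonal with
  $T^\ast T=\gamma^\ast\gamma$.

  If $s_1=s_2^{\pm1}$, then $|\gamma|=1$. So $T$ is a Haar unitary and
  $\det(T+1)=1$, as required by Lemma~\ref{lem:concave}.

  Otherwise $\mu$ is not a point mass, and Jensen's inequality
  together with~\eqref{eq:log mean} gives $\int\xi\,d\mu>1$ and
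  $\int\xi^{-1}d\mu>1$. Let $r$ be the number provided by
  Theorem~\ref{thm:HS}, and set $\lambda_0=1/(1+r)$. Then
  $\lambda_0\xi+1-\lambda_0=(\xi+r)/(1+r)$, so~\eqref{eq:phi} yields
  \[
  \phi(\lambda_0)=\ln\det(T^\ast T+r)-\ln(1+r)=2\ln\det(J).
  \]
  Moreover,
  \[
  \phi'(\lambda_0)=(1+r)\int\frac{\xi-1}{\xi+r}\,d\mu(\xi)
  =(1+r)\Bigl(1-(1+r)\int\frac{d\mu(\xi)}{\xi+r}\Bigr)=0.
  \]
  Differentiation under the integral is allowed because the
  $\lambda$-derivative of the integrand is bounded in $\xi$, locally
  uniformly for $\lambda\in(0,1)$. As $\phi$ is concave,
  $\phi(\lambda_0)$ is its maximum.
\end{proof}

For the pair $(s,s^2)$ we have $J=(1+u+us)(1-s)$, and the proposition
recovers the value $\det(1+g_1+g_2)=2/\sqrt3$ for free generators
$g_1,g_2$, which appears in the work of Ben Aribi~\cite{ben-aribi}.

\subsection{The one-relator product}

\begin{lemma}\label{lem:amalgam}
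  In the situation of Theorem~\ref{thm:formula}, the group $G$ is an
  amalgamated product of $K$ and $H\ast\langle c_2\rangle$ along a
  free group of rank two. In particular, these two groups embed into
  $G$.
\end{lemma}

\begin{proof}
  Let $c$ generate an infinite cyclic group, and consider the elements
  $c$ and $c'=s_1cs_2$ of $H\ast\langle c\rangle$. Expand a non-empty
  reduced word in $c$ and $c'$. Two successive letters $c^{\pm1}$ with
  opposite exponents are then separated by $s_1^{\pm1}$ or
  $s_2^{\pm1}$, so none of them cancels. Hence $c$ and $c'$ are a
  basis of a free subgroup. Amalgamate it with
  $\langle c_1,c_2\rangle\subset K$ by setting $c_2=c$ and
  $c_1=(c')^{-1}$. Eliminating $c$ from the resulting presentation
  gives $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
  By Lemma~\ref{lem:amalgam} and two applications of~(B), we have
  $\Wh(G)=0$.

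  Let $Y=X_K\sqcup X_H$ be the disjoint union of finite classifying
  spaces of dimension at most two. Attach an edge $e$ from the base
  vertex of $X_K$ to that of $X_H$, and then a $2$-cell along the path
  \[
  c_1\,e\,s_1\,e^{-1}\,c_2\,e\,s_2\,e^{-1}.
  \]
  The resulting finite $2$-complex $X$ has fundamental group $G$. Let
  $\overline Y$ be the preimage of $Y$ in the universal covering
  $\widetilde X$. Since $H$ and $K$ embed into $G$, the $G$-complex
  $\overline Y$ is induced from $\widetilde X_H$ and $\widetilde X_K$.
  So it is $\det$-$L^2$-acyclic with $L^2$-torsion $-\vol(H)-\vol(K)$.

  The cellular chain complex of $(\widetilde X,\overline Y)$ consists
  of one copy of $\Z G$ in each of the degrees $1$ and $2$. Reading
  off the four occurrences of $e$, we find that its differential is
  right multiplication by
  \begin{equation}\label{eq:differential}
    c_1\,(1-s_1+s_1c_2-s_1c_2s_2)=c_1J,\qquad\text{where } u=s_1c_2.
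  \end{equation}
  By Lemma~\ref{lem:amalgam}, the subgroup of $G$ generated by $H$ and
  $u$ is $H\ast\langle c_2\rangle=H\ast\langle u\rangle$. The elements
  $s_1,s_2$ have infinite order because $H$ is torsionfree. Hence
  Proposition~\ref{prop:det} shows that the relative complex is
  $\det$-$L^2$-acyclic with $L^2$-torsion $-\frac12h(s_1,s_2)$.
  By~(A), $\widetilde X$ is $\det$-$L^2$-acyclic and
  \[
  -\torsion(\widetilde X)=\vol(H)+\vol(K)+\tfrac12h(s_1,s_2).
  \]

  Finally, $\pi_2(X)=H_2(\widetilde X;\Z)$ embeds into the space of
  square-summable $2$-cycles, which is zero. So the $2$-complex $X$ is
  a classifying space of $G$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}
  and~\ref{thm:noetherian}}\label{sec:proofs}

Let $F$ be the free group on $\sigma_1,\sigma_2$. Let $\calm$ be the
set of normal subgroups of $F$ that contain no non-trivial power of
$\sigma_1$ or $\sigma_2$. It is a closed subset of the compact
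metrizable space $\{0,1\}^F$. A pair $s_1,s_2\in H$ of elements of
infinite order determines a point $R\in\calm$, the kernel of the
homomorphism $\sigma_i\mapsto s_i$. The number $h(s_1,s_2)$ depends
only on $R$, and we denote it by $h(R)$. The proof of the next
proposition uses the expansion of tree entropy in return
probabilities, as in~\cite{lyons}.

\begin{proposition}\label{prop:monotone}
  The function $h\colon\calm\to\R$ is continuous. If $R,R'\in\calm$
  and $R\subsetneq R'$, then $h(R)>h(R')$.
\end{proposition}

\begin{proof}
  Consider the probability measure
  \[
  \nu_\lambda=\tfrac12\cdot 1+\tfrac\lambda4(\sigma_1+\sigma_1^{-1})
  +\tfrac{1-\lambda}4(\sigma_2+\sigma_2^{-1})
  \]
  on $F$. Its image in $\caln(F/R)$ is
  $Q_\lambda=1-\frac14L_\lambda$. We have $0\le Q_\lambda\le1$ and
  $\tr(Q_\lambda^n)=\nu_\lambda^{\ast n}(R)$. The power series of the
  logarithm and monotone convergence give
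  \begin{equation}\label{eq:series}
    \phi_R(\lambda):=\ln\det(L_\lambda)
    =\ln4-\sum_{n\ge1}\frac{\nu_\lambda^{\ast n}(R)}n.
  \end{equation}

  One of the weights $\lambda$ and $1-\lambda$ is at least $\frac12$.
  If $s$ is the corresponding generator, then
  $Q_\lambda\le1-\frac18(2-s-s^{-1})$. For operators $0\le A\le B$ one
  has $\tr(A^n)\le\tr(B^n)$, as one sees by differentiating along the
  segment from $A$ to $B$. Since $s$ has infinite order, we obtain
  \[
  \nu_\lambda^{\ast n}(R)\le
  \int_0^1\bigl(1-\tfrac12\sin^2(\pi\theta)\bigr)^n\,d\theta=O(n^{-1/2}),
  \]
  independently of $R$ and $\lambda$. So the series~\eqref{eq:series}
  converges uniformly on the compact space $\calm\times[0,1]$. Its
  terms are continuous, because $\nu_\lambda^{\ast n}$ is supported in
  the ball of radius $n$. Hence $\phi_R(\lambda)$ is jointly
  continuous, and $h$ is continuous.

  Now let $R\subsetneq R'$. By Lemma~\ref{lem:concave} there is
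  $\lambda\in(0,1)$ with $h(R')=\phi_{R'}(\lambda)$. We have
  $\nu_\lambda^{\ast n}(R)\le\nu_\lambda^{\ast n}(R')$ for all $n$,
  and the inequality is strict when $n$ is the length of a word in
  $R'\setminus R$. Thus
  $h(R)\ge\phi_R(\lambda)>\phi_{R'}(\lambda)=h(R')$.
\end{proof}

Let $R(m,N)\in\calm$ be the point determined by the pair $(a^N,t)$ in
$\BS(m,m+1)$. For every $d\ge1$ the assignment $a\mapsto a^d$,
$t\mapsto t$ defines an endomorphism of $\BS(m,m+1)$. Therefore
\begin{equation}\label{eq:divisible}
  R(m,N)\subset R(m,dN).
\end{equation}
If $m$ has many prime factors, the exponents of these primes in $N$
switch relations on and off independently:

\begin{lemma}\label{lem:switches}
  Let $\N=\{1,2,\dots\}$. There are points $R_I$, indexed by the
  subsets $I\subset\N$, in the closure of
  $\{R(m,N)\mid m\ge2,\ N\ge1\}$ such that $I\subsetneq I'$ implies
  $R_I\subsetneq R_{I'}$.
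\end{lemma}

\begin{proof}
  Let $p_1<p_2<\cdots$ be the primes. For $k\in\N$ and $I\subset\N$ put
  \[
  m_k=p_1\cdots p_k,\qquad N_k(I)=\prod_{j=1}^kp_j^{e_j},\qquad
  e_j=\begin{cases}j&\text{if $j\in I$,}\\ j-1&\text{if $j\notin I$,}\end{cases}
  \]
  and $R_{k,I}=R(m_k,N_k(I))$. By~\eqref{eq:divisible}, $I\subset I'$
  implies $R_{k,I}\subset R_{k,I'}$. For $i\in\N$ let
  \[
  D_i=(p_1\cdots p_{i-1})^i,\qquad
  w_i=\bigl[\sigma_2^{-i}\sigma_1^{D_i}\sigma_2^{i},\ \sigma_1\bigr]\in F,
  \]
  where $[g,g']=gg'g^{-1}(g')^{-1}$. The word $w_i$ depends on neither
  $k$ nor $I$. We claim that
  \begin{equation}\label{eq:switch}
    w_i\in R_{k,I}\iff i\in I\qquad\text{for all $k\ge i$.}
  \end{equation}

  Write $m=m_k$ and $N=N_k(I)$. The image of $w_i$ in $\BS(m,m+1)$ is
  $[g,a^N]$, where $g=t^{-i}a^{ND_i}t^i$. For $j\le k$ with $j\ne i$
  the integer $ND_i$ is divisible by $p_j^i$. Indeed, $p_j^i$ divides
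  $D_i$ if $j<i$, and $e_j\ge j-1\ge i$ if $j>i$. The exponent of
  $p_i$ in $ND_i$ is $e_i$.

  If $i\in I$, then $m^i$ divides $ND_i$. Applying the relation $i$
  times shows that $g$ is a power of $a$, so $[g,a^N]=1$.

  If $i\notin I$, then $m^{i-1}$ divides $ND_i$, and applying the
  relation $i-1$ times gives
  \[
  g=t^{-1}a^Mt,\qquad M=(m+1)^{i-1}ND_i/m^{i-1}.
  \]
  The prime $p_i$ does not divide $M$, so $m$ does not divide $M$.
  Also $m+1$ does not divide $N$, since all prime factors of $N$
  divide $m$. Hence the word
  \[
  [g,a^N]=t^{-1}a^M\,t\,a^N\,t^{-1}a^{-M}\,t\,a^{-N}
  \]
  is reduced, and it is non-trivial by Britton's lemma. This
  proves~\eqref{eq:switch}.

  Fix a non-principal ultrafilter on $\N$, and let $R_I\in\calm$ be
  the limit of $(R_{k,I})_k$ along it. Then $I\subset I'$ implies
  $R_I\subset R_{I'}$, and $w_i\in R_I$ if and only if $i\in I$.
\end{proof}

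\begin{proof}[Proof of Theorem~\ref{thm:main}]
  (1) Let $K=\langle x,y\mid xyx=yxy\rangle$. Its commutator subgroup,
  the fiber group of the trefoil, is free on $c_1=xy^{-1}$ and
  $c_2=x^{-1}y$. Let $H=\BS(m,m+1)$, $s_1=a^N$ and $s_2=t$. The
  relator $c_1s_1c_2s_2$ says that $t=w^{-1}$, so the group of
  Theorem~\ref{thm:formula} is $G(m,N)$. By that theorem and
  Example~\ref{exa:zero} it is admissible, and
  \begin{equation}\label{eq:volume}
    \vol(G(m,N))=\tfrac12\,h(R(m,N)).
  \end{equation}
  This number is positive by Lemma~\ref{lem:concave}. Since $R(m,N)$
  contains $\sigma_2^{-1}\sigma_1^m\sigma_2\sigma_1^{-m-1}$,
  Proposition~\ref{prop:monotone} and Example~\ref{exa:values}~(2)
  give $h(R(m,N))<h(\{1\})=\ln\frac{27}{16}$.

  (2) We use the endomorphism $\varepsilon\colon a\mapsto a^2$,
  $t\mapsto t$ of $\BS(2,3)$ found by Baumslag and
  Solitar~\cite{baumslag-solitar}. It is surjective, because its image
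  contains $a^2$ and $t^{-1}a^2t=a^3$. Its kernel contains
  $[t^{-1}at,a]$, which is non-trivial by Britton's lemma. So each
  pair $(a^{2^n},t)$ generates $\BS(2,3)$, and the non-injective map
  $\varepsilon$ sends it to the next one. Thus
  $R(2,2^n)\subsetneq R(2,2^{n+1})$, and the assertion follows
  from~\eqref{eq:volume} and Proposition~\ref{prop:monotone}.

  (3) Enumerate $\Q=\{q_1,q_2,\dots\}$, and put
  $I(z)=\{i\in\N\mid q_i<z\}$ for $z\in\R$. If $z<z'$, then
  $I(z)\subsetneq I(z')$. By Lemma~\ref{lem:switches} and
  Proposition~\ref{prop:monotone}, the map
  $z\mapsto\frac12h(R_{I(z)})$ is strictly decreasing. By the
  continuity of $h$ and~\eqref{eq:volume}, it takes values in the
  closure $\overline V$.

  (4) Call an open interval \emph{large} if it contains uncountably
  many points of $\overline V$. Large intervals exist by~(3). A large
  interval $U$ contains three condensation points $z_1<z_2<z_3$ of
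  $\overline V$. As $z_2\in\overline V$, there is $v\in V$ with
  $z_1<v<z_3$, and both components of $U\setminus\{v\}$ are large.
  Repeat this in each of the two components, and so on. The chosen
  points form a subset of $V$ that is ordered like the dyadic
  rationals in $(0,1)$, hence like $\Q$.
\end{proof}

The next argument follows the scheme of~\cite{fujiwara-sela}.

\begin{proof}[Proof of Theorem~\ref{thm:noetherian}]
  Suppose that the set is not well-ordered. By
  Theorem~\ref{thm:formula} there are pairs in $H$, with associated
  points $R_n\in\calm$, such that $h(R_n)$ is strictly decreasing.
  After passing to a subsequence, $R_n$ converges to some
  $R\in\calm$. Since $H$ is equationally noetherian, there is a finite
  subset $S\subset R$ such that every homomorphism $F\to H$ that kills
  $S$ kills $R$. For large $n$ we have $S\subset R_n$, and so
  $R\subset R_n$. Proposition~\ref{prop:monotone} now gives the
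  contradiction
  \[
  h(R)\ge h(R_n)>\lim_{k\to\infty}h(R_k)=h(R).\qedhere
  \]
\end{proof}

\section{Three free-by-cyclic examples}\label{sec:examples}

For an epimorphism $\psi\colon G\to\Z$, let $\Lambda_\psi$ be the
\emph{Novikov ring}. It consists of the formal integral combinations
of elements of $G$ that have only finitely many terms with
$\psi\le n$, for each $n$. Suppose that $G$ has a finite
two-dimensional classifying space and that
\begin{equation}\label{eq:novikov}
  H_\ast(G;\Lambda_\psi)=H_\ast(G;\Lambda_{-\psi})=0.
\end{equation}
Then $\ker(\psi)$ is of type $FP_2$ by Sikorav's criterion; see the
appendix of~\cite{bieri-deficiency}. A normal subgroup of type $FP_2$
and of infinite index in a group of cohomological dimension at most
two is free~\cite{bieri-normal}. So~\eqref{eq:novikov} implies that
$G\cong F_r\rtimes\Z$ for some finite $r$.

\begin{proof}[Proof of Corollary~\ref{cor:values}]
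  Let $K=F(c_1,c_2)\times\langle z\rangle$, where $F(\cdot,\cdot)$
  denotes the free group on the given letters. Let $H$ be one of the
  groups
  \[
  \langle s_1\rangle\ \text{ with } s_2=s_1^2,\qquad
  \langle s_1\rangle\times\langle s_2\rangle,\qquad
  F(s_1,s_2)\times\langle z'\rangle,
  \]
  all cyclic groups being infinite. By Theorem~\ref{thm:formula} and
  Examples~\ref{exa:zero} and~\ref{exa:values}, the three resulting
  groups $G$ have the stated volumes.

  Define $\psi\colon G\to\Z$ by
  \[
  \psi(s_1)=\psi(c_2)=\psi(z)=\psi(z')=1,\qquad
  \psi(s_2)=2,\qquad\psi(c_1)=-4.
  \]
  This respects the relator $c_1s_1c_2s_2$. Let $\Lambda$ be
  $\Lambda_\psi$ or $\Lambda_{-\psi}$. Each of $H$ and $K$ has a
  central element $\zeta$ with $\psi(\zeta)=1$. Multiplication by
  $1-\zeta$ is an automorphism of the coefficient module $\Lambda$
  and induces zero on the homology of the respective group. Hence
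  $H_\ast(H;\Lambda)=H_\ast(K;\Lambda)=0$.

  The four terms of $J$ in~\eqref{eq:differential} have coefficients
  $\pm1$ and distinct $\psi$-values $0,1,2,4$. So $J$ is a unit of
  $\Lambda$, and the pair $(X,Y)$ from the proof of
  Theorem~\ref{thm:formula} has trivial homology with coefficients in
  $\Lambda$. The long exact sequence of the pair
  gives~\eqref{eq:novikov}, so $G$ is free-by-cyclic.

  Comparing the exponents of $2$ and $3$ shows that $\frac43$ and
  $\frac{27}{16}$ are multiplicatively independent. Therefore the
  ratio of the first and the third volume is irrational.
\end{proof}

\end{document}
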